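\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\renewcommand{\L}{\mathcal{L}_a}
\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\newcommand{\eps}{\varepsilon}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\begin{document}

\title[Across the threshold for NLS with inverse-square potential]{Dynamics on both sides of the threshold for the cubic NLS with inverse-square potential}
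\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional focusing cubic NLS with potential $a|x|^{-2}$, for every $a>-\frac14$ and without symmetry or decay assumptions on the $H^1$ data. We carry the scattering/blowup dichotomy of Killip, Murphy, Visan, and Zheng past the ground state threshold. Slightly above it, each solution scatters, blows up in finite time, or is trapped by the ground state, and the trapped data form a Lipschitz hypersurface separating the other two behaviors. Below the threshold, we determine the largest scattering size and the longest lifespan of a blowup solution, up to bounded additive errors.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behavior of solutions to
\begin{equation}\label{nls}\tag{$\text{NLS}_a$}
(i\partial_t-\L)u=-|u|^2u,\qquad u(0)=u_0\in H_x^1(\R^3),
\end{equation}
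where $a>-\frac14$ and $\L$ is the Friedrichs realization of $-\Delta+a|x|^{-2}$. Hardy's inequality makes $\|f\|_{\dot H_a^1}:=\|\sqrt{\L}f\|_{L^2_x}$ equivalent to $\|\nabla f\|_{L^2_x}$. The flow conserves
\[
M(u)=\|u\|_{L_x^2}^2\qtq{and}E_a(u)=\tfrac12\|u\|_{\dot H_a^1}^2-\tfrac14\|u\|_{L_x^4}^4,
\]
and it is invariant under $u^\lambda(t,x)=\lambda u(\lambda^2t,\lambda x)$. A forward-global solution \emph{scatters} forward in time if $e^{it\L}u(t)$ converges in $H^1_x$ as $t\to\infty$.

Write $a\wedge0=\min\{a,0\}$ and $a\vee 0=\max\{a,0\}$. Let $Q$ be the positive radial $H^1_x$ solution of $\mathcal L_{a\wedge0}Q+Q=Q^3$; thus $Q$ is the free ground state when $a\geq0$. Set
\[
\mu=M(Q),\qquad \E_a=M(Q)E_{a\wedge0}(Q),\qquad \K_a=\|Q\|_{L_x^2}\|Q\|_{\dot H^1_{a\wedge0}}.
\]
Our starting point is the following theorem of Killip, Murphy, Visan, and Zheng, which extends the results of \cite{DHR,HR} for $a=0$.

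\begin{theorem}[Dichotomy below the threshold, {\cite[Theorem~1.4]{KMVZ}}]\label{T:KMVZ}
Suppose that $M(u_0)E_a(u_0)<\E_a$. If $\|u_0\|_{L^2_x}\|u_0\|_{\dot H^1_a}<\K_a$, then $u$ is global and scatters in both directions. If $\|u_0\|_{L^2_x}\|u_0\|_{\dot H^1_a}>\K_a$, and $u_0$ is radial or has finite variance, then the lifespan of $u$ is bounded.
\end{theorem}

Later work has treated the level $M(u_0)E_a(u_0)=\E_a$. For $a=0$, this was done by Duyckaerts and Roudenko \cite{DR}. For $a>0$, Miao, Murphy, and Zheng \cite{MMZ} proved that the scattering statement persists; see \cite{BCMS} for the radial threshold. For $-\frac5{36}<a<0$, Yang, Zeng, and Zhang \cite{YZZ} classified threshold solutions, assuming radial symmetry or finite variance on the blowup side. When $a=0$, B.~Yang \cite{Yang} removed this assumption below the threshold. Above the threshold, Nakanishi and Schlag \cite{NS} classified the radial solutions for $a=0$, and sufficient conditions for scattering or blowup appear in \cite{DR2,Hamano}.

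We describe all solutions in a range of energies that extends beyond $\E_a$. To do so, we need a measure of proximity to the ground state.

\begin{definition}[Distance to the ground state]
Let $G$ be the group of maps $gf=e^{i\theta}f(\cdot-z)$, where $\theta\in\R$ and $z\in\R^3$, with the restriction $z=0$ when $a<0$. Put $W(x)=(a\vee0)|x|^{-2}$ and
\[
P(f)=\int W|f|^2\,dx,\qquad d(f)^2=\inf_{g\in G}\|f-gQ\|_{H^1_x}^2+P(f),\qquad
\eps(f)=\frac{M(f)E_a(f)}{\E_a}-1 .
\]
We call $f$ \emph{normalized} if $M(f)=\mu$.
\end{definition}

Each nonzero solution has exactly one normalized rescaling, given by $\lambda=M(u)/\mu$, and $\eps$ is scale invariant. Our first result is the following.

\begin{theorem}[Dynamics above the threshold]\label{T:main}
Fix $a>-\frac14$. There are $\eps_*>0$ and $C>0$ for which the following hold in
$\cH=\{u_0\in H^1_x\setminus\{0\}:M(u_0)E_a(u_0)<(1+\eps_*)\E_a\}$.
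\begin{itemize}
\item[(i)] Forward in time, a solution with data in $\cH$ does exactly one of the following:
\begin{itemize}
\item[(S)] it is forward-global and scatters;
\item[(B)] it blows up in finite time;
\item[(T)] it is forward-global, $\eps(u)\geq0$, and its normalized rescaling satisfies
\[
\limsup_{t\to\infty}d(u^\lambda(t))\leq C\sqrt{\eps(u)}.
\]
\end{itemize}
The same holds backward in time. Denote the corresponding sets of data by $\cS_\pm$, $\cB_\pm$, and $\cT_\pm$.
\item[(ii)] Near each of its points, and in a suitable smooth chart of $H^1_x$, the set $\cT_\pm$ is the graph of a Lipschitz function over a closed real hyperplane, with $\cS_\pm$ on one side and $\cB_\pm$ on the other. In particular, the scattering/blowup dichotomy holds on an open dense subset of $\cH$.
\item[(iii)] All nine combinations of forward and backward behavior occur.
\end{itemize}
\end{theorem}

We call solutions of type (T) \emph{trapped}. The number $\eps_*$ may be decreased at will. Hence trapped solutions exist arbitrarily close to the threshold even when $a>0$, although in that case there is no standing wave at the threshold.

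Our second result gives the optimal quantitative form of both halves of Theorem~\ref{T:KMVZ}. For $0<\delta<1$, consider all solutions with $M(u_0)E_a(u_0)\leq(1-\delta)\E_a$. Denoting the maximal lifespan of $u$ by $I$, we set
\begin{align*}
\Sigma(\delta)&=\sup\Bigl\{\int_I\int_{\R^3}|u|^5\,dx\,dt:\ \|u_0\|_{L^2_x}\|u_0\|_{\dot H^1_a}<\K_a\Bigr\},\\
\Theta(\delta)&=\sup\Bigl\{\frac{|I|}{M(u_0)^2}:\ \|u_0\|_{L^2_x}\|u_0\|_{\dot H^1_a}>\K_a\Bigr\}.
\end{align*}
Both quantities are scale invariant. Let
\[
L_+=\mathcal L_{a\wedge0}+1-3Q^2\qtq{and}L_-=\mathcal L_{a\wedge0}+1-Q^2,
\]
and define the instability rate $\kappa>0$ of the ground state by
\begin{equation}\label{kappa}
-\kappa^2=\inf\Bigl\{\frac{\langle L_+f,f\rangle}{\langle L_-^{-1}f,f\rangle}:\ f\in H^1_x\setminus\{0\}\text{ real},\ f\perp Q\Bigr\}.
\end{equation}

\begin{theorem}[Sharp bounds below the threshold]\label{T:sharp}
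Fix $a>-\frac14$. Uniformly for $0<\delta<1$,
\[
\Sigma(\delta)=\frac{\|Q\|_{L_x^5}^5}{\kappa}\log\frac1\delta+O(1)
\qtq{and}
\Theta(\delta)=\frac1{\kappa\mu^2}\log\frac1\delta+O(1).
\]
\end{theorem}

No symmetry or variance condition enters the definition of $\Theta$. Note also that the leading terms are the same for all $a\geq0$. It was shown in \cite{KMVZ} that $\Sigma(\delta)$ is finite and diverges as $\delta\to0$, without a rate. Logarithmic laws for the scattering size originate with Duyckaerts and Merle \cite{DM} in the energy-critical setting, and Ma \cite{Ma} treated the energy-subcritical NLS without potential. For $a=0$, the finiteness of $\Theta(\delta)$ is the main result of \cite{Yang}. The asymptotic formula for $\Theta$ appears to be new even in that case.

Two limitations should be stated. The constant $\eps_*$ depends on $a$ and is not explicit. Moreover, we do not prove that a trapped solution resolves into a soliton plus radiation, as \cite{NS} does for radial solutions when $a=0$.

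Both theorems rest on a one-pass theorem (Theorem~\ref{T:onepass}): a solution that leaves a neighborhood of the ground state does not come back. This strategy, the hyperbolic coordinates near $Q$, and the nine-fold classification are due to Nakanishi and Schlag \cite{NS}.

On the blowup side, radial symmetry is replaced by the mass-adapted virial multiplier introduced by Yang \cite{Yang}. We modify it in two ways. Firstly, we make it coincide with $x$ near the singularity of the potential, by reflecting the mass distribution and adding a fixed auxiliary mass at the origin. Secondly, we localize the error terms to the tails of the solution. This makes them proportional to $d(u)$, which is what allows the argument to cross the threshold.

On the scattering side, we argue by compactness, as in \cite{DM}. The tools of \cite{KMVZ} reduce matters to a rigidity statement at the threshold. This statement is known for $a\geq0$, and we prove it for all $a<0$ by the virial argument of \cite{DR}. The hypersurface is then constructed with invariant cones, in the spirit of \cite{BJ}.

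Section~\ref{S:prelim} lists the results that we import. Section~\ref{S:var} analyzes the flow near $Q$. Sections~\ref{S:blowup} and~\ref{S:cc} treat the blowup side and the scattering side, respectively. These are combined in Section~\ref{S:onepass}, and the main theorems are deduced in Section~\ref{S:proofs}.

\section{Preliminaries}\label{S:prelim}

Implicit constants may depend on $a$. Function spaces are viewed as real vector spaces with pairing $\langle f,h\rangle=\Re\int f\bar h\,dx$. We abbreviate $\|f\|=\|f\|_{H^1_x}$ and $\|f\|_r=\|f\|_{L^r}$, and we set
\[
K(f)=\|f\|_{\dot H^1_a}^2-\tfrac34\|f\|_4^4=3E_a(f)-\tfrac12\|f\|_{\dot H^1_a}^2 .
\]
For a solution $u$ with maximal lifespan $I$, we write $d(t)=d(u(t))$, $K(t)=K(u(t))$, and $S_J(u)=\int_{J\cap I}\|u(t)\|_5^5\,dt$.

\subsection{The ground state}
By \cite[Section~3]{KMVZ}, we have $\|Q\|^2_{\dot H^1_{a\wedge0}}=3\mu$, $\|Q\|_4^4=4\mu$, $\E_a=\frac12\mu^2$, $\K_a=\sqrt3\mu$, and
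\begin{equation}\label{GN}
\|f\|_4^4\leq\tfrac4{3\K_a}\|f\|_2\|f\|_{\dot H^1_a}^3 .
\end{equation}
Equality never holds for $f\neq0$ when $a>0$. When $a<0$, we have $\K_a<\K_0$ and $\E_a<\E_0$. For normalized $f$, it follows that $E_a(f)=\frac\mu2(1+\eps(f))$ and
\begin{equation}\label{sides}
K(f)>0\implies\|f\|_{\dot H^1_a}^2<3\mu(1+\eps(f)),\qquad K(f)\leq0\implies\|f\|_{\dot H^1_a}^2\geq3\mu .
\end{equation}

The next facts are classical for $a=0$; see \cite{Kwong,Weinstein}. For $a<0$, see \cite[Theorem~1.1 and Lemma~2.1]{YZZ}; uniqueness was first proved in \cite{MNN}.
\begin{itemize}
\item The function $Q$ is unique. When $a\leq0$, equality holds in \eqref{GN} exactly for multiples of dilates of elements of $GQ$.
\item We have $Q'(r)<0$ for $r>0$, and $Q$, $Q'$ decay exponentially. When $a<0$, we have $Q+r|Q'|=O(r^{-\sigma})$ as $r\to0$, where $\sigma=\frac12-\sqrt{\frac14+a}<\frac12$.
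\item We have $\langle L_+f,f\rangle\geq0$ for real $f\perp Q^3$.
\end{itemize}
The equation for $Q$ then shows that $\Lambda Q:=Q+x\cdot\nabla Q\in H^1_x$. Consequently, if $d(f)\leq1$ and $\frac12\leq\lambda\leq2$, then
\begin{equation}\label{rescale}
d(f^\lambda)\lesssim d(f)+|\lambda-1|\qtq{and}|M(f)-\mu|\lesssim d(f).
\end{equation}

\subsection{Local theory and stability}
We use the following from \cite[Theorems~2.15 and~2.17, Remark~2.16]{KMVZ}, together with the time-reversed statements.
\begin{itemize}
\item A solution continues as long as its $H^1_x$-norm stays bounded. It is forward-global and scatters if and only if $S_{[0,\infty)}(u)<\infty$.
\item (Small data.) If $u_n(0)$ is bounded in $H^1_x$ and $S_{[0,\infty)}(e^{-it\L}u_n(0))\to0$, then $S_{[0,\infty)}(u_n)\to0$.
\item (Stability.) Let $\tilde u_n$ be bounded in $L^5_{t,x}([0,\infty)\times\R^3)$, with $\tilde u_n(0)$ bounded in $H^1_x$. Suppose $\tilde u_n$ solves \eqref{nls} up to an error that tends to zero in $L_t^{5/3}\dot H_x^{1/2,30/23}$. If $u_n$ are solutions with $\|u_n(0)-\tilde u_n(0)\|\to0$, then $\limsup S_{[0,\infty)}(u_n)<\infty$. In particular, forward scattering is an open condition.
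\end{itemize}
Since $\|f_1f_2f_3\|_{H^{1,6/5}}\lesssim\prod\|f_j\|$, the Strichartz estimates and the equivalence of Sobolev spaces \cite[Proposition~2.9, Lemma~2.2]{KMVZ} give
\begin{equation}\label{tri}
\Bigl\|\int_0^te^{-i(t-s)\L}(f_1f_2f_3)(s)\,ds\Bigr\|_{L^\infty_tH^1_x([0,T])}\lesssim T^{\frac12}\prod_{j=1}^3\|f_j\|_{L^\infty_tH^1_x([0,T])}.
\end{equation}
Thus the flow over a fixed time is a smooth local diffeomorphism of $H^1_x$.

Finally, let $X=L_t^5\dot H_x^{1/2,30/11}\subset L^5_{t,x}$. We have $\|e^{-it\L}\psi\|_X\lesssim\|\psi\|$, and the proof of \cite[Corollary~2.14]{KMVZ} shows that
\begin{equation}\label{coo}
\bigl\|(e^{-it\L}-e^{it\Delta})[\psi(\cdot-x_n)]\bigr\|_X\to0\qtq{if}\psi\in H^1_x\text{ and }|x_n|\to\infty .
\end{equation}

\subsection{Profiles and threshold solutions}

\begin{proposition}[Profile decomposition, \cite{KMVZ}]\label{P:profile}
Let $f_n$ be bounded in $H^1_x$. Along a subsequence, there are $J^*\in\{0,1,\dots,\infty\}$, nonzero $\phi^j\in H^1_x$, and parameters $(t_n^j,x_n^j)$ such that, for finite $J\leq J^*$,
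\[
f_n=\sum_{j=1}^J\phi_n^j+r_n^J\qtq{with}\phi_n^j=e^{it_n^j\L}[\phi^j(\cdot-x_n^j)].
\]
For each $j$, either $t_n^j\equiv0$ or $t_n^j\to\pm\infty$, and either $x_n^j\equiv0$ or $|x_n^j|\to\infty$. The functionals $M$, $\|\cdot\|_{\dot H^1_a}^2$, and $\|\cdot\|_4^4$ are additive over this decomposition, up to $o(1)$ as $n\to\infty$. If
\begin{equation}\label{subthr}
\limsup_{n\to\infty}M(\phi_n^j)E_a(\phi_n^j)<\E_a\qtq{and}\limsup_{n\to\infty}\|\phi_n^j\|_2\|\phi_n^j\|_{\dot H^1_a}<\K_a
\end{equation}
for every $j$, then the solutions $u_n$ with data $f_n$ obey $\limsup S_\R(u_n)<\infty$.
\end{proposition}

The decomposition is \cite[Proposition~5.1]{KMVZ}. The last assertion is what the multi-profile case of the proof of \cite[Proposition~7.2]{KMVZ} establishes, now that the induction hypothesis used there is known at every level below $\E_a$. It is used in the same way in \cite[Section~3]{MMZ}.

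\begin{theorem}[Threshold scattering, \cite{DR,MMZ}]\label{T:known}
Let $a\geq0$, and let $u_0$ be normalized, with $\eps(u_0)=0$ and $\|u_0\|_{\dot H^1_a}^2<3\mu$. Then $u$ is global and scatters in at least one time direction.
\end{theorem}

\subsection{Virial identities}
Let $h=(h_1,h_2,h_3)$ be bounded functions on $\R$ with $h_j'\in L^\infty$, $h_j''\in L^2$, and $h_j(s)=s$ near $s=0$. Evaluating $h_j$ at $x_j$, we set
\begin{align*}
\V_h(f)&=\sum_{j=1}^3\int2h_j\Im(\bar f\partial_jf)\,dx,\\
\cR_h(f)&=\sum_{j=1}^3\int(1-h_j')\bigl(|f|^4-4|\partial_jf|^2\bigr)+h_j''\,\partial_j|f|^2-\frac{4a\,x_j(x_j-h_j)}{|x|^4}|f|^2\,dx .
\end{align*}
Solutions to \eqref{nls} satisfy
\begin{equation}\label{virial}
\partial_t\V_h(u)=4K(u)+\cR_h(u).
\end{equation}
For smooth $h$, this is the identity of \cite[Section~2.4]{KMVZ}. The general case follows by mollifying $h$ and using the bound
\begin{equation}\label{slice}
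\Bigl\|\int_{\{x_j=s\}}|f_1||\partial_jf_2|\Bigr\|_{L^1_s\cap L^2_s}\lesssim\|f_1\|\,\|f_2\| .
\end{equation}

\section{Variational analysis}\label{S:var}

In this section, we study functions and solutions that are close to $GQ$, and we bound $|K|$ from below away from this set.

\subsection{The linearized operator}
Write $Lf=L_+\Re f+iL_-\Im f$, $B(f,h)=\langle Lf,h\rangle$, and $B(f)=B(f,f)$. As $L_-Q=0$ and $Q>0$, the operator $L_-$ is non-negative with kernel $\R Q$. Hence $B\geq0$ on $\{Q^3\}^\perp$. We also have
\begin{equation}\label{Lid}
L_+Q=-2Q^3,\qquad L_+\Lambda Q=-2Q,\qquad B(Q)=-8\mu .
\end{equation}
The next lemma is well known when $a\geq0$; see \cite{DR,Kwong,Weinstein}. We include a proof that covers every $a<0$. The treatment of radial functions follows \cite{CGNT}.

\begin{lemma}[Spectral properties]\label{L:spec}
The kernel of $L$ is the tangent space of $GQ$ at $Q$. Formula \eqref{kappa} defines a number $\kappa\in(0,\infty)$, and there are $Y_\pm=Y_1\pm iY_2\in H^1_x$ with
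\[
-iLY_\pm=\pm\kappa Y_\pm,\quad B(Y_\pm)=0,\quad B(Y_+,Y_-)=-1,\quad \langle Q,Y_1\rangle=0,\quad \langle Q^3,Y_1\rangle>0 .
\]
When $a\geq0$, the functions $Q$ and $Y_\pm$ are Schwartz.
\end{lemma}

\begin{proof}
Let $a<0$. We first show that $\ker L_+=\{0\}$. The operator $L_+$ has exactly one negative eigenvalue. A nonzero radial $\phi\in\ker L_+$ would therefore be a second radial eigenfunction, and so would change sign at exactly one radius $r_0$. By \eqref{Lid}, $\phi$ is orthogonal to $Q(Q^2-Q(r_0)^2)$. This is impossible, because that function also changes sign only at $r_0$.

Let $L_{+,\ell}$ be the radial operator induced by $L_+$ on spherical harmonics of degree $\ell\geq1$. Differentiating the equation for $Q$, we find that $\psi=-Q'>0$ satisfies $L_{+,1}\psi=2|a|r^{-3}Q$. Integration by parts gives
\[
\langle L_{+,\ell}f,f\rangle\geq\langle L_{+,1}f,f\rangle\geq\int_0^\infty\frac{2|a|Q}{r^3\psi}f^2\,r^2\,dr
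\]
for $f\in C_c^\infty(0,\infty)$, and hence on the form domain. So these sectors contain no kernel either.

Next, $f=\Lambda Q+\frac12Q$ is orthogonal to $Q$ and has $\langle L_+f,f\rangle=-3\mu$. The infimum in \eqref{kappa} is therefore negative. On $Q^\perp$, we have
\[
\langle L_-^{-1}f,f\rangle\sim\|f\|_{H^{-1}}^2\qtq{and}\langle L_+f,f\rangle\geq c\|f\|^2-C\|f\|_{H^{-1}}^2 .
\]
Thus the infimum is finite, and by weak lower semicontinuity it is attained at some $Y_1$. The Euler--Lagrange equation reads $L_+Y_1=-\kappa Y_2$, where $Y_2\in\kappa L_-^{-1}Y_1+\R Q$. So $L_-Y_2=\kappa Y_1$, and it follows that $-iLY_\pm=\pm\kappa Y_\pm$, $B(Y_\pm)=0$, and $B(Y_+,Y_-)=2B(Y_1)<0$. Since $B(Y_1)<0$, we have $\langle Q^3,Y_1\rangle\neq0$. Multiplying $Y_\pm$ by a real constant completes the proof.
\end{proof}

Define $b_\pm(w)=-B(w,Y_\mp)=\pm\kappa\langle w,iY_\mp\rangle$. These functionals vanish on $\ker L$ and satisfy $b_\pm(-iLw)=\pm\kappa b_\pm(w)$. Every $w\in H^1_x$ decomposes as
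\begin{equation}\label{decomp}
w=b_+Y_++b_-Y_-+\gamma,\qquad b_\pm(\gamma)=0,\qquad B(w)=B(\gamma)-2b_+b_- .
\end{equation}
Let $\Pi$ be the $L^2_x$-orthogonal projection onto $\ker L$. We claim that
\begin{equation}\label{coerc}
\|w\|^2\sim B(w)+(b_++b_-)^2+\|\Pi w\|_2^2\sim B(w)+\mu^{-1}\langle Q^3,w\rangle^2+\|\Pi w\|_2^2 .
\end{equation}
Indeed, $B$ has Morse index one. So if $B(\psi)<0$, then $B(w)+2B(w,\psi)^2/|B(\psi)|$ is non-negative and vanishes only on $\ker L$. After adding $\|\Pi w\|_2^2$, we obtain a positive definite form that is a compact perturbation of a coercive one, and hence is coercive. The choices $\psi=Y_++Y_-$ and $\psi=Q$ give \eqref{coerc}. The same reasoning shows that $B(\gamma)\sim\|\gamma-\Pi\gamma\|^2$ in \eqref{decomp}.

\subsection{Modulation}
Let $\rho_0\in(0,1)$ be small enough for the next two lemmas. If $d=d(f)\leq\rho_0$, then the implicit function theorem provides a representation
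\[
f=g(Q+v)\qtq{with}\Pi v=0\qtq{and}\|v\|^2+P(f)\sim d^2 .
\]
Along a solution, the parameters $(\theta,z)$ of $g$ are $C^1$ in time. From now on, $b_\pm$ stands for $b_\pm(v)$ unless we indicate otherwise.

Such an $f$ carries mass $\gtrsim1$ on the unit ball centered at $z$. When $a>0$, this forces $(1+|z|)^{-2}\lesssim P(f)$. Therefore
\begin{equation}\label{far}
P(g\psi)\lesssim_\psi d^2\qtq{for every Schwartz function}\psi .
\end{equation}
We also record the following Taylor expansion, valid whenever $\|v\|\leq1$:
\begin{equation}\label{Kexp}
K(g(Q+v))=-\langle Q^3+2Q,v\rangle+O\bigl(\|v\|^2+P(g(Q+v))\bigr).
\end{equation}

\begin{lemma}[Modulation]\label{L:mod}
If $f$ is normalized and $d(f)\leq\rho_0$, then
\begin{equation}\label{dsim}
|\eps|+K^2\lesssim d^2\qtq{and}d^2\sim(b_++b_-)^2+\mu\eps\sim\mu^{-1}K^2+\mu\eps .
\end{equation}
Any solution, normalized or not, satisfies the following while $d(t)\leq\rho_0$:
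\begin{equation}\label{ode}
|\dot\theta-1|+|\dot z|\lesssim d\qtq{and}\dot b_\pm=\pm\kappa b_\pm+O(d^2).
\end{equation}
\end{lemma}

\begin{proof}
Expanding $E_{a\wedge0}+\frac12M$ about its critical point $Q$ gives
\[
\mu\eps=B(v)+P(f)+O(d^3).
\]
Normalization gives $2\langle Q,v\rangle=-\|v\|_2^2$, so that $K=-\langle Q^3,v\rangle+O(d^2)$ by \eqref{Kexp}. Now \eqref{dsim} follows from \eqref{coerc}.

Along a solution, we have
\[
\partial_tv=-iLv-i(\dot\theta-1)(Q+v)+\dot z\cdot\nabla(Q+v)-ig^{-1}(Wu)+O_{H^{-1}}(d^2).
\]
By \eqref{far} and Cauchy--Schwarz, the pairing of the term containing $W$ with a fixed Schwartz function is $O(d^2)$. When $a<0$, both $W$ and $z$ vanish. Pairing the equation with a basis of $\ker L$ yields the first estimate in \eqref{ode}. Applying $b_\pm$, which annihilates $iQ$ and (for $a\geq0$) $\nabla Q$, yields the second.
\end{proof}

\begin{lemma}[Dynamics near the ground state]\label{L:near}
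Let $u$ be a normalized solution with $d(t)\leq\rho_0$ on an interval $J$, and let $\eps=\eps(u)$.
\begin{itemize}
\item[(i)] We have $d(t)\lesssim e^{C|t-s|}d(s)$ for all $s,t\in J$.
\item[(ii)] If $J=[0,\infty)$, then $\eps\geq0$ and $d(t)\lesssim e^{-\kappa t/2}d(0)+\sqrt\eps$.
\item[(iii)] If $\eps<0$ and $J$ is compact, then there is $t_0\in J$ such that
\[
d(t)\sim e^{\kappa|t-t_0|}d(t_0)\text{ on }J\qtq{and}d(t_0)\gtrsim\sqrt{|\eps|}.
\]
In particular, $|J|\leq\kappa^{-1}\log\frac1{|\eps|}+O(1)$ and $\int_Jd(t)\,dt\lesssim1$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{L:mod}, the quantity $(b_++b_-)^2+\mu\eps$ is comparable to $d^2$ and has derivative $O(d^2)$. This gives (i).

For (ii), integrate the equation for $b_-$ from $0$ and the equation for $b_+$ from $\infty$. With $\omega(t)=e^{-\kappa t/2}d(0)+\sqrt{\eps\vee0}$, we obtain
\[
d(t)\leq C\omega(t)+C\rho_0\int_0^\infty e^{-\kappa|t-s|}d(s)\,ds .
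\]
For small $\rho_0$, the integral operator on the right maps $\omega$ to at most $\frac12\omega$ and the constant $1$ to at most $\frac12$. Iteration gives $d\leq2C\omega$. If $\eps<0$, then $d(t)\to0$, which contradicts $|\eps|\lesssim d^2$.

For (iii), \eqref{dsim} gives $|b_++b_-|\sim d\gtrsim\sqrt{|\eps|}$. Suppose that $b_++b_->0$; the other sign is symmetric. By \eqref{ode}, $b_+-b_-$ is increasing. So there is $t_0\in J$ with $b_+\geq b_-$ for $t>t_0$ and $b_+\leq b_-$ for $t<t_0$. For $t>t_0$, we then have $b_+\sim d$ and $\partial_t\log b_+=\kappa+O(b_+)$. This shows first that $b_+$ grows at a rate of at least $\kappa/2$, so that its integral over $J\cap\{t>t_0\}$ is $O(\rho_0)$. It then shows that $b_+(t)\sim e^{\kappa(t-t_0)}b_+(t_0)$. The same argument applies to $b_-$ for $t<t_0$.
\end{proof}

\subsection{A lower bound for the virial functional}

\begin{proposition}[Coercivity]\label{P:coercive}
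There is $c_0>0$ such that every normalized $f$ with $\eps(f)\leq c_0(d(f)\wedge1)^2$ satisfies
\[
|K(f)|\gtrsim(d(f)\wedge1)\|f\|_{\dot H^1_a}^2 .
\]
\end{proposition}

\begin{proof}
When $d(f)\leq\rho_0$, this follows from \eqref{dsim}. If the claim failed in the remaining case, there would be normalized $f_n$ with
\[
d(f_n)\geq\rho_0,\qquad\limsup\eps(f_n)\leq0,\qquad K(f_n)=o(\|f_n\|_{\dot H^1_a}^2).
\]
Then $E_a(f_n)=(\frac16+o(1))\|f_n\|^2_{\dot H^1_a}$, and \eqref{GN} forces $\|f_n\|_{\dot H^1_a}^2\to3\mu$ and $\|f_n\|_4^4\to4\mu$.

Since the $L^4_x$-norms do not vanish, we may assume that $f_n(\cdot+x_n)\rightharpoonup\phi\neq0$, where $x_n\equiv0$ or $|x_n|\to\infty$. Let $\phi_n=\phi(\cdot-x_n)$. The mass, the squared $\dot H^1_a$-norm, and (by the Brezis--Lieb lemma) $\|\cdot\|_4^4$ split asymptotically between $\phi_n$ and $f_n-\phi_n$. Let $\alpha,\beta\in(0,1]$ be the limiting fractions of the first two quantities carried by $\phi_n$. Then \eqref{GN} and Cauchy--Schwarz give
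\[
1\leq\alpha^{\frac12}\beta^{\frac32}+(1-\alpha)^{\frac12}(1-\beta)^{\frac32}\leq\max\{\beta,1-\beta\}.
\]
Hence $\alpha=\beta=1$, that is, $\|f_n-\phi_n\|\to0$.

If $x_n\equiv0$, then $\phi$ optimizes \eqref{GN}, and so $a\leq0$. If $|x_n|\to\infty$, then $\int|x|^{-2}|f_n|^2\,dx\to0$. In this case $\K_0\leq\K_a$, so $a\geq0$ and $\phi$ optimizes the free inequality. In both cases $\phi\in GQ$ and $d(f_n)\to0$, a contradiction.
\end{proof}

\section{Blowup}\label{S:blowup}

In this section, we control solutions on time intervals where $K<0$. The construction in the next lemma is due to Yang \cite{Yang}, who carried it out for Schwartz densities. Since we need it in the energy space, we give a proof.

Let $m\geq0$ be an even function with $\sqrt m\in H^1(\R)$. Define
\[
F(s)=\int_0^sm\qtq{and}m^*(s)=\sup_{r\neq0}\int_0^12(1-\tau)\,m(s+\tau r)\,d\tau .
\]
Then $m\leq m^*$, and $m^*(s)\to0$ as $|s|\to\infty$. Taking $r=\pm2(|s-s_0|+1)$ shows that
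\begin{equation}\label{mstar}
m^*(s)\geq\frac1{4(|s-s_0|+1)}\int_{s_0-1}^{s_0+1}m\qtq{for all}s,s_0\in\R .
\end{equation}

\begin{lemma}[Adapted multiplier]\label{L:mult}
Fix $N,R\geq1$ and let $\Omega=\{m^*<R^{-1}\}$. To each $m$ as above one can assign an odd function $h$ with the following properties.
\begin{itemize}
\item[(i)] We have $|h|\leq e^NR\|m\|_1$ and $0\leq h'\leq1$. Moreover, $h'=1$ outside $\Omega$.
\item[(ii)] We have $h''\in L^2$, $h''=0$ a.e.\ outside $\Omega$, and $\|\sqrt m\,h''\|_2\lesssim N^{-1}\|(\sqrt m)'\|_2$.
\item[(iii)] If $\tilde m$ is another such density and $F-\tilde F\in L^2$, then
\[
\|h-\tilde h\|_2\leq e^NR\|F-\tilde F\|_2\qtq{and}\langle h-\tilde h,F-\tilde F\rangle\geq0 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
For $\vartheta>0$, let $\Phi(s)=\frac12\vartheta s^2-\int_0^sF$, and let $\Psi$ be the convex envelope of $\Phi$. By Taylor's formula, the tangent line to $\Phi$ at $s$ lies below $\Phi$ exactly when $m^*(s)\leq\vartheta$. So $\Psi=\Phi$ and $\Psi'=\Phi'$ on $\{m^*\leq\vartheta\}$, while $\Psi$ is affine on each component of the bounded open set $\{m^*>\vartheta\}$. Thus $h_\vartheta(s):=s-\Psi'(s)/\vartheta$ is odd and Lipschitz, equals $F/\vartheta$ for large $|s|$, and satisfies
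\[
1-h_\vartheta'=(1-m/\vartheta)1_{\{m^*\leq\vartheta\}}\quad\text{a.e.}
\]
With $\vartheta_1=R^{-1}$ and $\vartheta_0=e^{-N}\vartheta_1$, we define $h=N^{-1}\int_{\vartheta_0}^{\vartheta_1}h_\vartheta\,\frac{d\vartheta}\vartheta$. Then (i) holds.

The function $D=\Phi-\Psi\geq0$ has compact support, $D'=\vartheta h_\vartheta-F$, and $h_\vartheta'=1\geq\tilde h_\vartheta'$ wherever $D>0$. Hence
\[
\langle\vartheta h_\vartheta-F,h_\vartheta-\tilde h_\vartheta\rangle=-\int D\,(h_\vartheta'-\tilde h_\vartheta')\leq0 .
\]
Adding the symmetric inequality gives $\vartheta\|h_\vartheta-\tilde h_\vartheta\|_2^2\leq\langle F-\tilde F,h_\vartheta-\tilde h_\vartheta\rangle$, which implies (iii).

We turn to (ii). Let $\cM$ be the uncentered maximal operator. Each average in the definition of $m^*$ has derivative at most $2\cM(m')\in L^2$, so $m^*$ is locally absolutely continuous. We claim that
\begin{equation}\label{mstar'}
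|(m^*)'|\leq4\sqrt{m^*}\,\cM\bigl((\sqrt m)'\bigr)\quad\text{a.e.}
\end{equation}
This is clear a.e.\ on $\{m^*=m\}$. Suppose that $m^*(s)>m(s)$ and that $m^*$ is differentiable at $s$. The supremum is then attained at some $r\neq0$. With $y=s+r$, the function
\[
s'\mapsto\frac2{(y-s')^2}\int_{s'}^y(y-\tau)m(\tau)\,d\tau
\]
touches $m^*$ from below at $s$. Differentiating it gives $(m^*)'(s)=\frac2r(m^*(s)-m(s))$. As $m$ takes the value $m^*(s)$ somewhere between $s$ and $y$, we have
\[
\sqrt{m^*(s)}-\sqrt{m(s)}\leq|r|\,\cM\bigl((\sqrt m)'\bigr)(s),
\]
and \eqref{mstar'} follows.

Finally, with $\ell=(m^*\vee\vartheta_0)\wedge\vartheta_1$, we compute
\[
N(1-h')=\log(\vartheta_1/\ell)-m\,(\ell^{-1}-\vartheta_1^{-1}).
\]
Thus $h''=0$ a.e.\ outside $\Omega$. On $\Omega$ we have $m\leq m^*\leq\ell$, and so
\[
N|h''|\leq\frac{|\ell'|+|m'|}{\ell}\leq6\,\ell^{-\frac12}\cM\bigl((\sqrt m)'\bigr).
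\]
The maximal theorem now yields (ii).
\end{proof}

\begin{proposition}[The blowup side]\label{P:blowup}
Let $\rho>0$ be sufficiently small. Suppose $u$ is a normalized solution with $\eps(u)\leq c_0\rho^2$ that satisfies $d(t)\geq\rho$ and $K(t)<0$ on an interval $J$. Then $|J|\leq C(\rho)$. If, in addition, $J=[t_1,t_2]$ and $d(t_1)=d(t_2)=\rho$, then
\begin{equation}\label{return}
\int_J(d(t)\wedge1)\,dt\lesssim\rho^{\frac13}.
\end{equation}
\end{proposition}

\begin{proof}
Let $R=\rho^{-2/3}$, and let $N$ be a large constant, independent of $\rho$, to be chosen below. Fix an even $\chi\in C_c^\infty(-1,1)$ with $\|\chi\|_2=1$. For $j=1,2,3$, define
\begin{align*}
m_j(t,s)&=\int_{\{x_j=s\}}|u|^2+\int_{\{x_j=-s\}}|u|^2+\chi(s)^2,\\
p_j(t,s)&=\int_{\{x_j=s\}}2\Im(\bar u\partial_ju)-\int_{\{x_j=-s\}}2\Im(\bar u\partial_ju).
\end{align*}
Let $F_j$, $\Omega_j$, and $h_j$ be the objects that Lemma~\ref{L:mult} associates with $m_j(t)$, and put $\V(t)=\V_{h(t)}(u(t))$.

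By \eqref{sides}, we have $\|\nabla u\|_2\gtrsim1$ on $J$, and so $\|(\sqrt{m_j})'\|_2\lesssim\|\nabla u\|_2$. Because of the auxiliary mass $\chi^2$, \eqref{mstar} shows that $\Omega_j$ does not meet $[-\frac R8,\frac R8]$. As $h_j$ is odd, $h_j(s)=s$ on this interval. In particular, \eqref{virial} applies to each weight $h(t)$.

\emph{Step 1: time dependence of the weight.} By \eqref{slice} and the continuity equation, $p_j\in C_t(L^1_s\cap L^2_s)$ and $\partial_tF_j=-p_j$. As $h_j$ is odd,
\begin{align*}
\V(t+\tau)-\V(t)&=\V_{h(t)}(u(t+\tau))-\V_{h(t)}(u(t))\\
&\quad+\tfrac12\sum_j\bigl\langle h_j(t+\tau)-h_j(t),\,p_j(t+\tau)\bigr\rangle .
\end{align*}
Lemma~\ref{L:mult}(iii) gives $\|h_j(t+\tau)-h_j(t)\|_2=O(|\tau|)$, so $\V$ is continuous. Moreover,
\[
p_j(t+\tau)=-\tau^{-1}\bigl(F_j(t+\tau)-F_j(t)\bigr)+o(1)\qtq{in}L^2_s .
\]
By Lemma~\ref{L:mult}(iii) again, the sum above is at most $o(\tau)$ as $\tau\downarrow0$. Hence the upper right Dini derivative satisfies $D^+\V\leq4K(u)+\cR_{h(t)}(u)$.

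\emph{Step 2: the error term.} Let $\Omega^*=\bigcup_j\{x:x_j\in\Omega_j\}$. We discard the non-positive term $-4(1-h_j')|\partial_ju|^2$ in $\cR_h$. Since $m_j<R^{-1}$ on $\Omega_j$, the two-dimensional Gagliardo--Nirenberg inequality on each plane $\{x_j=s\}$ gives
\[
\int(1-h_j')|u|^4\,dx\lesssim R^{-1}\|\nabla u\|_{L^2(\Omega^*)}^2 .
\]
By Lemma~\ref{L:mult}(ii) and Cauchy--Schwarz,
\[
\Bigl|\int h_j''\,\partial_j|u|^2\,dx\Bigr|\lesssim N^{-1}\|\nabla u\|_2\|\nabla u\|_{L^2(\Omega^*)}.
\]
The potential term is $O(R^{-2})$, since $|x_j-h_j|\leq|x_j|1_{\{|x_j|>R/8\}}$.

We next claim that
\[
\|\nabla u\|_{L^2(\Omega^*)}\lesssim(d\wedge1)\|\nabla u\|_2+R^{-2}.
\]
This is trivial if $d\geq\rho_0$. Otherwise, $u$ has mass $\gtrsim1$ on the unit ball about the center $z$, so \eqref{mstar} gives $\Omega^*\subset\{|x-z|\geq cR\}$. The claim then follows from the decay of $\nabla Q$.

As $R^{-2}\leq\rho^{1/3}(d\wedge1)$, we conclude that
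\[
\cR_h(u)\leq C\bigl(N^{-1}+\rho^{\frac13}\bigr)(d\wedge1)\|\nabla u\|_2^2 .
\]
In view of Proposition~\ref{P:coercive}, we can fix $N$ so that, for all small $\rho$,
\begin{equation}\label{mono}
D^+\V\leq-c\,(d\wedge1)\|\nabla u\|_2^2\qtq{on}J,
\end{equation}
with $c>0$ independent of $\rho$. The right-hand side is continuous in $t$, so this inequality may be integrated.

\emph{Step 3: conclusion.} We have $|\V|\lesssim R\|\nabla u\|_2$. Thus \eqref{mono} gives $D^+\V\leq-c(\rho)(1+\V^2)$, and considering $\arctan\V$ shows that $|J|\leq\pi/c(\rho)$. Finally, the momentum density of $gQ$ vanishes identically. So $|\V|\lesssim R\rho=\rho^{1/3}$ whenever $d=\rho$, and integrating \eqref{mono} gives \eqref{return}.
\end{proof}

\section{Concentration compactness}\label{S:cc}

In this section, we show that a solution with $K>0$ at a definite distance from $GQ$ obeys a uniform space-time bound in at least one time direction. We begin with a one-sided variant of \cite[Theorem~6.1]{KMVZ}; compare also \cite{MMZ}.

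\begin{lemma}[Profiles far from the origin]\label{L:embed}
Let $u_n$ solve \eqref{nls}, with $u_n(0,\cdot+x_n)\to\phi$ in $H^1_x$ and $|x_n|\to\infty$. If the solution $w$ to $(\mathrm{NLS}_0)$ with data $\phi$ scatters forward in time, then $\limsup S_{[0,\infty)}(u_n)<\infty$.
\end{lemma}

\begin{proof}
On $[0,\infty)$ we have $w\in L^\infty_tH^1_x\cap L^2_tH^{1,6}_x$, and so $|w|^2w\in L^1_tH^1_x$. Let $w_n=w(t,x-x_n)$, and let $\tilde u_n$ solve the linear problem
\[
(i\partial_t-\L)\tilde u_n=-|w_n|^2w_n,\qquad\tilde u_n(0)=w_n(0).
\]
Compare the Duhamel formulas for $\tilde u_n$ and $w_n$. By \eqref{coo}, Minkowski's inequality, and dominated convergence, $\tilde u_n-w_n\to0$ in $X$. The fractional product rule then gives $|\tilde u_n|^2\tilde u_n-|w_n|^2w_n\to0$ in $L_t^{5/3}\dot H_x^{1/2,30/23}$. The lemma follows from stability.
\end{proof}

\begin{lemma}[Palais--Smale condition]\label{L:PS}
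Let $u_n$ be normalized solutions with
\[
\limsup\eps(u_n)\leq0,\quad K(u_n(0))>0,\quad S_{(-\infty,0]}(u_n)\to\infty,\quad S_{[0,\infty)}(u_n)\to\infty .
\]
Along a subsequence, $u_n(0,\cdot+x_n)$ converges in $H^1_x$, where either $x_n\equiv0$, or else $|x_n|\to\infty$ and $a\geq0$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{P:profile} to $u_n(0)$. By \eqref{sides}, each profile and each remainder has mass at most $\mu+o(1)$ and squared $\dot H^1_a$-norm at most $3\mu+o(1)$. By \eqref{GN}, its energy is then at least $\frac16-o(1)$ times its squared $\dot H^1_a$-norm. Hence $\limsup E_a(\phi_n^j)\leq\mu/2$ for each $j$.

If $M(\phi^j)<\mu$ for all $j$, then \eqref{subthr} holds, contrary to our hypotheses. So there is exactly one profile, and it has mass $\mu$. If $\|r_n^1\|_{\dot H^1_a}$ were bounded below along a subsequence, then \eqref{subthr} would again hold. Thus $r_n^1\to0$ in $H^1_x$.

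If $t_n^1\to\pm\infty$, then the $L^5_{t,x}$-norm of $e^{-it\L}u_n(0)$ tends to zero on one of the two half-lines; here we use \eqref{coo} when $|x_n^1|\to\infty$. The small-data theory rules this out, so $t_n^1\equiv0$.

Finally, suppose that $a<0$ and $|x_n^1|\to\infty$. Then
\[
M(\phi^1)E_0(\phi^1)\leq\E_a<\E_0\qtq{and}\|\phi^1\|_2\|\nabla\phi^1\|_2\leq\K_a<\K_0 .
\]
Theorem~\ref{T:KMVZ} with $a=0$ and Lemma~\ref{L:embed} now give a contradiction.
\end{proof}

\begin{proposition}[Rigidity at the threshold]\label{P:rigid}
Let $a>-\frac14$. A normalized solution with $\eps(u)\leq0$ and $K(0)>0$ is global and scatters in at least one time direction.
\end{proposition}

\begin{proof}
By \eqref{sides} and Theorems~\ref{T:KMVZ} and~\ref{T:known}, we may assume that $a<0$ and $\eps(u)=0$. If $K$ vanished at some time, then Proposition~\ref{P:coercive} would show that $u$ is a standing wave, and so $K\equiv0$. Thus $K>0$ throughout, and $u$ is global and bounded in $H^1_x$. Since $\|u\|_{\dot H^1_a}^2\geq2E_a(u)=\mu$, the same proposition gives $K(t)\gtrsim d(t)$.

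Suppose that $u$ scatters in neither direction. Applying Lemma~\ref{L:PS} to time translates of $u$ shows that its orbit is precompact in $H^1_x$. Take $h_j(s)=R\varphi(s/R)$, where $\varphi$ is smooth, $\varphi(s)=s$ on $[-1,1]$, and $\varphi'$ has compact support. The integrand of $\cR_h$ is supported in $\{|x|\geq R\}$, and its coefficients are bounded uniformly for $R\geq1$. Applying \eqref{virial} to the standing wave shows that $\cR_h(gQ)=0$. Therefore
\[
|\cR_h(u(t))|\lesssim d(t)\bigl(\|u(t)\|_{H^1(|x|>R)}+\|Q\|_{H^1(|x|>R)}\bigr).
\]
By precompactness, this is at most $K(t)$ for all $t$ once $R$ is large. As $|\V_h(u(t))|\lesssim Rd(t)$, we obtain
\[
\int_{t_1}^{t_2}d(t)\,dt\lesssim R\bigl(d(t_1)+d(t_2)\bigr)\qtq{for all}t_1<t_2 .
\]
In particular, $d\in L^1(\R)$. Sending $t_1\to-\infty$ and $t_2\to\infty$ along sequences on which $d\to0$, we find that $d\equiv0$. This contradicts $K>0$.
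\end{proof}

\begin{proposition}[The scattering side]\label{P:scatter}
For each $\rho>0$, there are $\eps_\rho>0$ and $C(\rho)<\infty$ with the following property. If $u$ is a normalized solution with $\eps(u)\leq\eps_\rho$, $d(t_0)\geq\rho$, and $K(t_0)>0$, then
\begin{equation}\label{oneside}
\min\bigl\{S_{(-\infty,t_0]}(u),\,S_{[t_0,\infty)}(u)\bigr\}\leq C(\rho).
\end{equation}
If $d\geq\rho$ and $K>0$ throughout an interval $J$, then $S_J(u)\leq2C(\rho)$.
\end{proposition}

\begin{proof}
If \eqref{oneside} failed, we would obtain a sequence as in Lemma~\ref{L:PS} with $d(u_n(0))\geq\rho$. Let $\phi$ be the limit of $u_n(0,\cdot+x_n)$. Set $a'=a$ if $x_n\equiv0$, and $a'=0$ otherwise. In either case, $(\mathrm{NLS}_{a'})$ has the same ground state and thresholds as \eqref{nls}. Relative to $(\mathrm{NLS}_{a'})$, the function $\phi$ is normalized and has $\eps\leq0$. It also has $K>0$, because $K(u_n(0))\gtrsim_\rho\|u_n(0)\|_{\dot H^1_a}^2$ by Proposition~\ref{P:coercive}.

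By Proposition~\ref{P:rigid}, the solution to $(\mathrm{NLS}_{a'})$ with data $\phi$ scatters in one direction. Stability or Lemma~\ref{L:embed} then bounds the $L^5_{t,x}$-norm of $u_n$ in that direction, a contradiction.

For the last assertion, let $J'\subset J$ be compact and apply \eqref{oneside} at a time that divides $S_{J'}(u)$ into equal halves.
\end{proof}

\section{The one-pass theorem}\label{S:onepass}

We now combine the two sides and derive the trichotomy. We then determine the fate of perturbations of a trapped solution.

\begin{theorem}[One-pass theorem]\label{T:onepass}
For each $\rho\in(0,\rho_0]$, there are $\rho'\in(0,\rho)$ and $\eps'>0$ such that the following hold for every normalized solution with $\eps(u)\leq\eps'$.
\begin{itemize}
\item[(i)] If $t_1<t_2$ and $d(t_1),d(t_2)\leq\rho'$, then $d<\rho$ on $[t_1,t_2]$.
\item[(ii)] If $d\geq\rho'$ on an interval $J$, then $K$ does not vanish on $J$. We have $|J|\lesssim_\rho1$ if $K<0$, and $S_J(u)\lesssim_\rho1$ if $K>0$.
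\item[(iii)] If $t_1<t_2$, $d(t_1)\leq\rho'$, and $d(t_2)\geq\rho$, then forward in time $u$ scatters when $K(t_2)>0$ and blows up in finite time when $K(t_2)<0$.
\end{itemize}
\end{theorem}

\begin{proof}
We take $\rho'$ small depending on $\rho$, and set $\eps'=\min\{c_0(\rho')^2,\eps_\rho,\eps_{\rho'}\}$. Part (ii) follows from Propositions~\ref{P:coercive}, \ref{P:blowup}, and~\ref{P:scatter}. Part (iii) follows from (i) and (ii), since (i) gives $d>\rho'$ for all $t\geq t_2$.

Suppose that (i) fails, so that $d(t_0)=\rho$ for some $t_0\in(t_1,t_2)$. Shrinking the interval, we may assume that $d=\rho'$ at its endpoints and $d>\rho'$ in its interior. Then $K$ has one sign on $[t_1,t_2]$. Let $t_3$ and $t_4$ be the first and last times in this interval at which $d=\rho$. By Lemma~\ref{L:near}(i),
\[
\min\{t_3-t_1,\ t_2-t_4\}\gtrsim\log(\rho/\rho').
\]

Suppose that $K>0$. Since $\|u(t)\|_5\gtrsim1$ whenever $d(t)\leq\rho_0$, both $S_{[t_1,t_0]}(u)$ and $S_{[t_0,t_2]}(u)$ are $\gtrsim\log(\rho/\rho')$. For small $\rho'$, this contradicts \eqref{oneside}.

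Suppose that $K<0$. For small $\rho'$ we have $t_3-1\geq t_1$, and Lemma~\ref{L:near}(i) gives $d\gtrsim\rho$ on $[t_3-1,t_3]$. Then \eqref{return}, with $\rho'$ in place of $\rho$, yields $\rho\lesssim(\rho')^{1/3}$. This is also false for small $\rho'$.
\end{proof}

Let $\rho_1$ and $\eps_1$ be the values of $\rho'$ and $\eps'$ for $\rho=\rho_0$. Decreasing $\eps_1$, we may assume that $\sqrt{\eps_1}\ll\rho_1$.

\begin{proof}[Proof of Theorem~\ref{T:main}(i)]
We show that the statement holds for any $\eps_*\leq\eps_1$. Let $u$ be normalized, with maximal lifespan $I$.

Suppose that $d(t_n)\leq\rho_1$ for some sequence $t_n\uparrow\sup I$. Then $d<\rho_0$ on $[t_1,\sup I)$ by Theorem~\ref{T:onepass}(i). Thus $u$ is forward-global, and Lemma~\ref{L:near}(ii) gives (T). Otherwise, $d>\rho_1$ near $\sup I$, and Theorem~\ref{T:onepass}(ii) gives (S) or (B).

The alternatives exclude one another, because a trapped solution is forward-global with $S_{[0,\infty)}(u)=\infty$. The symmetry $u(t)\mapsto\bar u(-t)$ gives the backward statement.
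\end{proof}

For the rest of this section, $\cS_+$, $\cB_+$, and $\cT_+$ refer to data with $\eps<\eps_1$. We record two consequences of the above, for data that need not be normalized and have $d(u_0)$ sufficiently small. For such data, \eqref{rescale} and \eqref{dsim} show that the normalized rescaling has $d\lesssim d(u_0)$, and that $|\eps(u_0)|\lesssim d(u_0)^2$.
\begin{itemize}
\item[(a)] \emph{If $u_0\in\cT_+$, then $d(u(t))\lesssim d(u_0)$ for all $t\geq0$.} Indeed, the normalized solution has $d\leq\rho_1$ both initially and at all late times. So Theorem~\ref{T:onepass}(i) and Lemma~\ref{L:near}(ii) apply, and we undo the scaling using \eqref{rescale}.
\item[(b)] \emph{A continuous path of such data that joins $\cS_+$ to $\cB_+$ meets $\cT_+$.} Indeed, $\cS_+$ is open. By Theorem~\ref{T:onepass}(iii), such data belong to $\cB_+$ exactly when the normalized solution has $d>\rho_0$ and $K<0$ at some positive time. This is also an open condition.
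\end{itemize}

\begin{proposition}[Cone property]\label{P:cone}
For each $A\geq1$, there is $\eta>0$ with the following property. Let $u_0\in\cT_+$ and $g_0\in G$ satisfy
\begin{equation}\label{close}
\|u_0-g_0Q\|^2+P(u_0)\leq\eta^2 .
\end{equation}
Suppose that $0<|s|\leq\eta$, $b_+(\zeta)=0$, and $\|\zeta\|\leq A|s|$. Then $u_0+g_0(sY_++\zeta)$ belongs to $\cB_+$ if $s>0$, and to $\cS_+$ if $s<0$.
\end{proposition}

\begin{proof}
Let $u$ and $\tilde u$ be the solutions with data $u_0$ and $u_0+g_0(sY_++\zeta)$, and let $w=\tilde u-u$. By (a), we have $d(u(t))\lesssim\eta$ for $t\geq0$.

For $g\in G$ and $f\in H^1_x$, decompose $g^{-1}f$ as in \eqref{decomp} and set
\[
s_g(f)=b_+,\qquad\nu_g(f)^2=b_-^2+B(\gamma)+P(f)+\|\Pi\gamma\|_2^2 .
\]
By \eqref{coerc}, $\|f\|\sim|s_g(f)|+\nu_g(f)$. If the parameters of $g$ change by $O(\eta)$, then $s_g(f)$ changes by $O(\eta\|f\|)$ and $\nu_g(f)^2$ changes by $O(\eta\|f\|^2)$. To see this, write $B(\gamma)=B(g^{-1}f)+2b_+b_-$ and move $g$ onto $Q$ and $Y_\pm$, which are Schwartz whenever translations occur.

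We will choose $T\geq1$ large, then $\rho$ small, and finally $\eta\leq\rho^{3/2}$ small. For $k\geq1$, let $g_k$ be the group element in the modulation decomposition of $u(kT)$. For $k\geq0$, put
\[
w_k=w(kT),\qquad s_k=s_{g_k}(w_k),\qquad\nu_k=\nu_{g_k}(w_k).
\]

\emph{Step 1: one time step.} Suppose that $\|w_k\|\leq\rho$. By \eqref{ode}, $u(kT+t)$ is within $O_T(\eta)$ of $e^{it}g_kQ$ for $0\leq t\leq T$. Let $U$ solve the linear equation
\[
\partial_tU=-iLU-ig_k^{-1}Wg_kU,\qquad U(0)=g_k^{-1}w_k .
\]
Then $e^{it}g_kU$ solves the linearization of \eqref{nls} about $e^{it}g_kQ$. Applying \eqref{tri} on finitely many short intervals, we find that $\tilde u$ exists up to time $(k+1)T$, and that for $0\leq t\leq T$,
\[
\|U(t)\|\lesssim_T\|w_k\|\qtq{and}\|w(kT+t)-e^{it}g_kU(t)\|\lesssim_T\rho\|w_k\| .
\]

The quantity $B(U)+P(g_kU)$ is conserved, as one checks by mollifying in time. Decompose $U$ as in \eqref{decomp}. By \eqref{far},
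\[
\dot b_\pm=\pm\kappa b_\pm+O_T(\eta\|w_k\|).
\]
Hence $b_+b_-$, and with it $B(\gamma)+P(g_kU)$, changes by only $O_T(\eta\|w_k\|^2)$ over $[0,T]$. Moreover, for $\psi$ in a fixed basis of $\ker L$,
\[
\partial_t\langle\gamma,\psi\rangle=B(\gamma,i\psi)+O_T(\eta\|w_k\|)\qtq{and}|B(\gamma,i\psi)|\lesssim\|\gamma-\Pi\gamma\|\lesssim B(\gamma)^{\frac12}.
\]
The parameters of $g_{k+1}$ and $e^{iT}g_k$ differ by $O_T(\eta)$. Altogether, there is $C_1\geq1$, independent of $T$, such that
\begin{equation}\label{step}
|s_{k+1}-e^{\kappa T}s_k|\leq C_T\rho\|w_k\|\qtq{and}\nu_{k+1}\leq C_1T\nu_k+C_T\rho^{\frac12}\|w_k\| .
\end{equation}

\emph{Step 2: iteration.} Fix $T$ with $e^{\kappa T}\geq4C_1T$. Let $q_k=\nu_k/|s_k|$, so that $q_0\leq A'$ for some $A'\sim A$. Take $\rho$ small depending on $A$. As long as $\|w_k\|\leq\rho$, \eqref{step} gives inductively
\[
s_{k+1}/s_k\geq2\qtq{and}q_{k+1}\leq\tfrac12q_k+C_A\rho^{\frac12}\leq A' .
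\]
Hence there is a first $k$ with $\|w_k\|>\rho$, and for this $k$ we have $\|w_k\|\sim\rho$. Each step increases $\|w_k\|$ by at most a bounded factor, so $k\to\infty$ as $\eta\to0$. For small $\eta$, it follows that $q_k\lesssim_A\rho^{1/2}$. Thus
\[
g_k^{-1}\tilde u(kT)=Q+s_kY_++O_A(\rho^{\frac32}),\qquad|s_k|\sim\rho,\qquad P(\tilde u(kT))\lesssim\rho^2,
\]
and $s_k$ has the sign of $s$. By \eqref{Kexp} and Lemma~\ref{L:spec},
\[
K(\tilde u(kT))=-s_k\langle Q^3,Y_1\rangle+O_A(\rho^{\frac32}).
\]
This has size $\sim\rho$ and sign opposite to that of $s$.

Now normalize $\tilde u$. This multiplies $K$ by a factor $1+O_A(\eta)$. The resulting solution has $|\eps|\lesssim_A\eta^2$ and starts with $d\lesssim_A\eta$. At a later time it has $|K|\gtrsim\rho$, and hence $d\geq c\rho$ by \eqref{dsim}. For small $\eta$, Theorem~\ref{T:onepass}(iii), applied with $c\rho$ in place of $\rho$, completes the proof.
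\end{proof}

\section{Proof of Theorems~\ref{T:main} and~\ref{T:sharp}}\label{S:proofs}

Fix $A=1\vee\|Y_-\|$. Let $\eta$ be as in Proposition~\ref{P:cone}, and small enough that (b) applies to all data satisfying \eqref{close}. Choose any $\eps_*\in(0,\eps_1]$ with $C\sqrt{\eps_*}<\eta/4$, where $C$ is the constant in (T).

\begin{proof}[Proof of Theorem~\ref{T:main}(ii)]
By time reversal, it suffices to consider $u_0\in\cT_+$. A fixed rescaling and the flow over a fixed time are smooth local diffeomorphisms that preserve $\cH$ and the three classes. By (T), we may therefore assume that \eqref{close} holds with $\eta/2$ in place of $\eta$.

For small $r>0$, all of the functions
\[
u_0+g_0(sY_++\zeta),\qquad|s|\leq r,\quad\zeta\in\ker b_+,\quad\|\zeta\|<Ar,
\]
lie in $\cH$ and satisfy \eqref{close}. Fix $\zeta$. By Proposition~\ref{P:cone}, the value $s=r$ gives a point of $\cB_+$, and $s=-r$ gives a point of $\cS_+$. By (b), some $s=\Gamma(\zeta)$ gives a point of $\cT_+$.

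Now apply Proposition~\ref{P:cone} at this new point. It shows that the values $s>\Gamma(\zeta)$ give points of $\cB_+$, that the values $s<\Gamma(\zeta)$ give points of $\cS_+$, and that
\[
|\Gamma(\zeta)-\Gamma(\zeta')|\leq A^{-1}\|\zeta-\zeta'\| .
\]
This is the asserted graph. It follows that $\cT_\pm$ is locally closed with empty interior, and hence nowhere dense.
\end{proof}

The remaining arguments use the real-valued data $f_\tau=\tau Q(\cdot-z)$, where $z=0$ if $a\leq0$, and $|z|$ is large if $a>0$. With $y=\tau^2$, we have
\begin{equation}\label{ftau}
\eps(f_\tau)=-(1-y)^2(1+2y)+O(P(f_\tau))\qtq{and}K(f_\tau)=3\mu y(1-y)+P(f_\tau)
\end{equation}
for $\tau$ near $1$. When $a>0$, we have $P(f_\tau)\to0$ as $|z|\to\infty$.

Recall also that a solution with $\eps(u)<0$ is not trapped, and that $K$ never vanishes along it, by Proposition~\ref{P:coercive} and \eqref{dsim}. By the proof of Theorem~\ref{T:main}(i), it scatters in both directions if $K>0$ and blows up in both directions if $K<0$.

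\begin{proof}[Proof of Theorem~\ref{T:main}(iii)]
We first find real-valued data $u_*\in\cT_+\cap\cT_-$ that satisfy \eqref{close} with $\eta/2$ in place of $\eta$ and with $g_0$ a translation. If $a\leq0$, we take $u_*=Q$. If $a>0$, we consider the path $f_\tau$ for $|\tau-1|\leq\tau_0$, with $\tau_0$ small and then $|z|$ large. By \eqref{ftau}, this path lies in $\cH$, and its endpoints have $\eps<0$ and opposite signs of $K$. By (b), it contains a point $u_*\in\cT_+$. Being real-valued, $u_*$ also lies in $\cT_-$.

Now consider $u_*+g_0(s_+Y_++s_-Y_-)$ on the boundary of a small square $\max\{|s_+|,|s_-|\}=r$. Complex conjugation exchanges $s_+$ and $s_-$. By Proposition~\ref{P:cone}, the forward behavior on the side $s_+=r$ is (B), and on the side $s_+=-r$ it is (S). Likewise, the backward behavior is (B) on the side $s_-=r$ and (S) on the side $s_-=-r$.

The corners therefore give the four combinations of (S) and (B). By (b) and its time reversal, each side contains a point that is trapped in the remaining time direction. This gives four more combinations, and $u_*$ gives the ninth.
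\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
By scaling, we may restrict attention to normalized solutions. By \eqref{sides}, those in the definition of $\Sigma(\delta)$ have $K>0$, while those in the definition of $\Theta(\delta)$ have $K<0$. If $\eps(u)<0$ and $d\leq\rho_0$ on a compact interval $J$, then Lemma~\ref{L:near}(iii) and the embedding $H^1_x\subset L^5_x$ give
\begin{equation}\label{SJ}
S_J(u)=\|Q\|_5^5\,|J|+O\Bigl(\int_Jd(t)\,dt\Bigr)=\|Q\|_5^5\,|J|+O(1).
\end{equation}

\emph{Upper bounds.} Let $\eps(u)\leq-\delta$, and let $J$ be the smallest interval containing $\{t:d(t)\leq\rho_1\}$; it may be empty. By Theorem~\ref{T:onepass}(i), we have $d<\rho_0$ on $J$. So Lemma~\ref{L:near}(iii) gives
\[
|J|\leq\kappa^{-1}\log\tfrac1\delta+O(1).
\]
The rest of the lifespan consists of at most two intervals, on which $d\geq\rho_1$. By Theorem~\ref{T:onepass}(ii), they contribute $O(1)$ to $S_I(u)$ if $K>0$, and $O(1)$ to $|I|$ if $K<0$. Together with \eqref{SJ}, this proves both upper bounds.

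\emph{Lower bounds.} We may assume that $\delta$ is small. Take $\tau=1\pm\sqrt\delta$, and when $a>0$ take $|z|$ so large that $P(f_\tau)\ll\delta$. By \eqref{ftau}, we have $\eps(f_\tau)\leq-\delta$ and $\mp K(f_\tau)>0$. By \eqref{rescale}, the normalized solution obtained from $f_\tau$ has $d(0)\lesssim\sqrt\delta$.

Let $J=[t_-,t_+]$ be the largest interval containing $0$ on which $d\leq\rho_0$. It is compact by Lemma~\ref{L:near}(iii), and $d(t_\pm)=\rho_0$. With $t_0$ as in that lemma,
\[
d(t_0)\lesssim d(0)\lesssim\sqrt\delta\qtq{and}\rho_0\sim e^{\kappa|t_\pm-t_0|}d(t_0).
\]
Hence $|J|\geq\kappa^{-1}\log\frac1\delta-O(1)$. For $\tau>1$, this is the lower bound for $\mu^2\Theta(\delta)$. For $\tau<1$, combining it with \eqref{SJ} gives the lower bound for $\Sigma(\delta)$.
\end{proof}

\end{document}
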